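\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\ve{\varepsilon}
\def\Pol{\operatorname{Pol}}
\def\Res{\operatorname{Res}}
\def\Sym{\operatorname{Sym}}
\def\ct{\mathrm{ct}}

\title{Renormalization Hopf algebras on the sphere:\\ The gradient formula for $\phi^3$ theory near six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the renormalization group flow of $N$ scalar fields with a general cubic interaction is a gradient flow with a symmetric metric, to all orders in perturbation theory, in six and in $6-\ve$ dimensions. This case was left open by the recent work of Benfatto, Pannell and Stergiou, where the source of the scalar field is an obstruction.

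We work with the sum of one-particle irreducible vacuum graphs on the sphere, weighted by loop number. The coproduct closes on this sum without producing the source, so the counterterms act by a substitution of position-dependent couplings and masses. We prove that the result of the substitution is finite. A conformal Ward identity then gives the potential and the metric.
\end{abstract}

\section{Introduction}
\label{sect:intro}
Wallace and Zia \cite{WZ74} asked whether the renormalization group is a gradient flow. For a theory with couplings $g^I$, the question is whether there are a function $A$ and a symmetric, positive definite tensor $G$ such that
\begin{equation}
\label{eq:gradient}
\partial_I A=G_{IJ}B^J .
\end{equation}
Here $B$ is the beta function, corrected by an infinitesimal rotation of the fields \cite{JO90,FGS13}. Such a formula excludes limit cycles, forces the critical exponents of the couplings to be real, and relates the counterterms of different graphs at every loop order. The Weyl consistency conditions give an equation of this form in four dimensions \cite{JO90,Osb91} and in six \cite{GSS13,SSV16}, but with a tensor that need not be symmetric. For a long time the symmetry could only be tested loop by loop; see \cite{PS24} for $\phi^4$ theory and \cite{GJP16} for $\phi^3$ theory.

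All-order results have appeared very recently. Reehorst obtained \eqref{eq:gradient} for $\phi^4$ theory in four dimensions \cite{Ree26a} and, under a stated hypothesis, in $4-\ve$ dimensions \cite{Ree26b}. Benfatto, Pannell and Stergiou \cite{BPS26} derived it for a general class of perturbative flows from a conformal Ward identity on the sphere. Among unitary theories they find one exception, the source of a free scalar field near $d=6,10,\dots$, and they leave the gradient property of $\phi^3$ theory near six dimensions open. The difficulty is that tadpoles force a term linear in the field into the action, so that the partition function cannot be renormalized without this source.

In this paper we settle that case. We take our starting point from van Suijlekom \cite{Sui09}. He sums one-particle irreducible (1PI) graphs into Green's functions, on which the Connes--Kreimer coproduct \cite{CK00} closes. All counterterms then act at once on the couplings, by a wave function renormalization combined with a formal diffeomorphism, and an identity of the classical theory can be carried through this action. In \cite{Sui09} the identity is the master equation. For us it is conformal invariance, and the Green's function is the sum of 1PI \emph{vacuum} graphs. No proper subgraph of such a graph has just one leg. The source of the field therefore never enters the coproduct.

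After preliminaries on integration in complex dimension (Section \ref{sect:prel}), we construct the counterterms on the sphere (Section \ref{sect:counter}). We use the position space method of Epstein and Glaser \cite{EG73}; see \cite{DFKR14} for its combination with minimal subtraction. We give the proof because we need the result on the sphere and in complex dimension, and so that the main theorem does not rest on an assumption of renormalizability. In Section \ref{sect:coaction} we sum the counterterms into a substitution of couplings. The gradient formula is Theorem \ref{thm:main} in Section \ref{sect:gradient}, and Section \ref{sect:ex} follows one graph through the construction.

The use of a Ward identity on the sphere for this problem is due to \cite{BPS26,Ree26b}, with precursors for boundaries and line defects in \cite{FK04,CKR22}. Our contribution is to apply it to the loop-weighted 1PI functional, and to prove that this functional is finite. All series in the couplings are formal, and no convergence is claimed.

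\section{Preliminaries on dimensional regularization}
\label{sect:prel}
Throughout, $d=6-\ve$. A meromorphic function of $\ve$ is \emph{finite} if it has no pole at $\ve=0$, and $\Pol$ denotes its principal part there. For formal power series these notions apply to each coefficient.

\subsection{Integration in $d$ dimensions}
We use Wilson's definition \cite{Wil73,Col84}. Fix an integer $\nu\geq0$ and consider points $x_i=(p_i,q_i)\in\R^\nu\oplus\R^{d-\nu}$, indexed by a finite set $V$. A configuration is recorded by the vectors $p_i$ and the positive semidefinite matrix $Q=(q_i\cdot q_j)$. A \emph{test function} is a smooth, compactly supported function of $(p,Q)$. We are free to increase $\nu$. By Schwarz's theorem \cite{Sch75}, smooth functions of $Q$ are the same as smooth $O(n)$-invariant functions of actual vectors $q_i\in\R^n$, for $n\geq|V|$. The two topologies agree by the open mapping theorem.

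To integrate over one point, we take $\nu$ so large that all other points lie in $\R^\nu$, and set
$$
\int f\,d^dx=\frac{\pi^{\delta/2}}{\Gamma(\delta/2)}\int_{\R^\nu}dp\int_0^\infty f(p,Q)\,Q^{\delta/2-1}dQ,\qquad \delta=d-\nu .
$$
This is entire in $d$. The result is smooth in the other points and invariant under rotations of the added coordinates, so it is again a test function. The same applies to any rotation invariant distribution in some of the points, the other points being parameters. Hence such distributions can be composed, and a composition of holomorphic families is holomorphic.

Operators such as $\partial_i\cdot\partial_j$ are written in the coordinates $(p,Q)$, where their coefficients are polynomial in $d$. For large $\operatorname{Re}d$, an iterated integral is an ordinary integral with density proportional to $(\det Q)^{(d-\nu-|V|-1)/2}$. Fubini's theorem, translation invariance, integration by parts and averaging over rotations all hold. Indeed, on the dense set of polynomials times Gaussians they are identities between polynomials in $d$, up to a common factor, and they are true for all large integers $d$.

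The sphere of curvature $\kappa$ in $\R^{d+1}$ is treated in the same way. Stereographic projection from a point with $q=0$ is a change of the variables $(p,Q)$. In such a \emph{chart} the metric is $\Omega^2dx^2$ and the squared chordal distance is $r_{ij}$, where
$$
\Omega(x)=(1+\kappa|x|^2/4)^{-1},\qquad r_{ij}=\Omega(x_i)\Omega(x_j)|x_i-x_j|^2 .
$$
Flat space is the case $\kappa=0$. The conformal Laplacian $P=-\nabla^2+\kappa d(d-2)/4$ is inverted by the propagator
$$
D=C\,r^{1-d/2},\qquad C=\frac{\Gamma(d/2-1)}{4\pi^{d/2}} .
$$

\subsection{Amplitudes}
The following notion covers both Feynman graphs and graphs with counterterms inserted.

\begin{defn}
A \emph{term} $t$ on $V$ consists of a partition of $V$ into blocks, a set of edges joining points of different blocks, an exponent $a_e$ for each edge, and an operator for each block. The operator is either $1$ or $\nabla_i\cdot\nabla_j$ for two points $i\neq j$ of the block. To compute $t(f)$, apply these operators to $f\prod_e r_e^{-a_e}$, put the points of each block at one position, and integrate over these positions. The \emph{quotient graph} of $t$ has the blocks as its vertices.
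\end{defn}

For $u\in V$ we also need the \emph{based} term $t^u$. Integrate by parts to replace $\nabla_u$ by $-\sum\nabla_i$, summed over the other points of its block, and omit the integration over that block. Then $t(f)=\int t^u(f)\,dx_u$, and $t^u$ commutes with multiplication by functions of $x_u$. All these integrals converge if $\operatorname{Re}d$ and all $-\operatorname{Re}a_e$ are large.

\begin{lma}
\label{lma:cont}
The distribution $t^u$ continues meromorphically in $d$ and the $a_e$. Its poles lie on hyperplanes
$$
\text{(i)}\quad d-2a_e\in-2\N,\qquad\qquad\text{(ii)}\quad kd-2\sum_{e\in F}a_e\in\mathbb Z\quad\text{with }|F|>k .
$$
In a chart it depends smoothly on $\kappa\geq0$.
\end{lma}
\begin{proof}
We begin with flat space, by induction on the number of blocks. For one block, $t^u$ is a differential operator. Suppose that the quotient graph has a bridge $e$, joining a point $v$ on the side of $u$ to a point $v'$. Let $t_1$ and $t_2$ be the terms on the two sides. In the domain of convergence,
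\begin{equation}
\label{eq:bridge}
t^u(f)=t_1^u\Big(\int d^dx_{v'}\,r_e^{-a_e}\,t_2^{v'}(f)\Big).
\end{equation}
Polar coordinates about $x_v$ show that the middle integral has poles only on (i), so the induction hypothesis gives the continuation. If the quotient graph is disconnected, the same formula holds without the factor $r_e^{-a_e}$.

In the remaining case the quotient graph is connected, with $k+1$ vertices and more than $k$ edges. Put $x_u=0$ and $\rho=\sum_i|x_i|^2$. Near a configuration with $\rho>0$, the set $V$ splits into two parts at positive distance. If a block meets both parts, then $t^u$ vanishes there. Otherwise the edges between the parts give a smooth factor, entire in the exponents, which multiplies a disconnected term. A partition of unity thus continues $t^u$ on test functions supported in $\rho>0$.

Next, $t^u(f(\cdot/s))=s^\sigma t^u(f)$, where $\sigma=kd-2\sum_ea_e-2j$ and $j$ blocks carry derivatives. Choose $\psi\in C_c^\infty(0,\infty)$ with $\int_0^\infty\psi(s^{-2})\,ds/s=1$. In the domain of convergence,
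$$
t^u(f)=\int_0^\infty s^{\sigma-1}\,t^u\big(\psi(\rho)f(s\,\cdot)\big)\,ds .
$$
The second factor has already been continued. As a function of $s\in[0,\infty)$ it is smooth and has bounded support. So the integral continues with new poles only at $\sigma\in-\N$, which are of type (ii).

On the sphere, $|V|$ points miss at least one of $|V|+1$ given centers of projection. A partition of unity therefore reduces us to one chart. There $t(f)=t^\flat(\Phi f)$, where $t^\flat$ is the flat term with one extra point in each block, and $\Phi$ is a product of powers of $\Omega$. These are the powers coming from the edges, and a factor $\Omega^d$ or $\Omega^{d-2}$ for each block, evaluated at its extra point. The function $\Phi$ is smooth in $(\kappa,x)$ and entire in $d$ and the exponents. This gives the remaining claims.
\end{proof}

None of these hyperplanes contains the line $a_e=d/2-1$. From now on we restrict to this line and include a factor $C$ for each edge, so that the edges carry the propagator $D$. Identities proved in the domain of convergence remain valid.

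\section{Counterterms on the sphere}
\label{sect:counter}
Our graphs have cubic vertices and bivalent mass vertices. They may have legs, but no edge from a vertex to itself. A graph is 1PI if it is connected, has no bridge and has at least two vertices. A \emph{subgraph} contains all edges between its vertices. If $\Gamma$ is connected, with $L(\Gamma)$ loops and $E$ edges, its degree of divergence is
$$
\omega(\Gamma)=6L(\Gamma)-2E=6-2\,\#\{\text{legs}\}-2\,\#\{\text{mass vertices}\}.
$$
Call a graph \emph{admissible} if each of its nonempty subgraphs has at least two legs. Every 1PI graph with at least two legs is admissible, and so is every proper subgraph of a 1PI vacuum graph. An admissible 1PI graph with $\omega\geq0$ is called \emph{divergent}; it has $\omega=0$ or $\omega=2$.

A \emph{counterterm} for a divergent graph $\gamma$ is an operator on a single block, of the form
\begin{equation}
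\label{eq:counterterm}
c_\gamma\quad\text{if }\omega(\gamma)=0,\qquad\qquad \kappa c_\gamma+\sum_{i<j}c_\gamma^{ij}\,\nabla_i\cdot\nabla_j\quad\text{if }\omega(\gamma)=2 .
\end{equation}
Its coefficients are required to be \emph{pure poles}, that is, polynomials in $1/\ve$ without constant term, and to be independent of $\kappa$.

Given counterterms, we define $R(\Gamma)$ as a sum over all families of disjoint divergent subgraphs of $\Gamma$. Each member of the family becomes a block carrying its counterterm, each remaining vertex is a block by itself, and the remaining edges carry propagators. We write $R'(\Gamma)$ for the same sum without the family $\{\Gamma\}$, and $R'_l(\Gamma)$ for the part in which the quotient graph has $l$ loops.

\begin{prop}
\label{prop:counter}
There are unique counterterms such that $R(\Gamma)^u$ is finite for every admissible graph $\Gamma$, every vertex $u$ and every $\kappa\geq0$.
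\end{prop}

The proof is an induction on the number of vertices, based on the next lemma. We put $x_u$ at the origin of a chart, and give the coordinates $p$ and $Q$ the weights one and two.

\begin{lma}
\label{lma:local}
Let $\Gamma$ be a 1PI graph, either admissible or without legs, and let $\omega=\omega(\Gamma)$. Suppose that Proposition \ref{prop:counter} holds for graphs with fewer vertices. Then:
\begin{enumerate}
\item $\Pol R'(\Gamma)^u$ is supported at the origin.
\item If $f$ equals a monomial of weight $n$ near the origin, then $\Pol R'(\Gamma)^u(f)=\kappa^{(\omega-n)/2}c_f$. Here $c_f$ is independent of $\kappa$ and vanishes unless $\omega-n\in2\N$.
\item $\ve\sum_l l\,R'_l(\Gamma)^u$ is finite.
\end{enumerate}
\end{lma}
\begin{proof}
Near a configuration in which not all points coincide, the vertices split into two parts at positive distance. They span admissible subgraphs $\Gamma_1$ and $\Gamma_2$. Terms with a block meeting both parts vanish there. The others add up to a composition of $R(\Gamma_1)$ and $R(\Gamma_2)$, multiplied by the smooth propagators between the parts. This is finite, which proves 1.

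Write $T_{l,\kappa}=R'_l(\Gamma)^u$ and $T_\kappa=\sum_lT_{l,\kappa}$. Each counterterm scales with the dimension $\omega(\gamma)$, so
\begin{equation}
\label{eq:scaling}
T_{l,\kappa}(f(\cdot/s))=s^{l\ve-\omega}\,T_{l,\kappa s^2}(f).
\end{equation}
For 2 we may take $f$ supported in the chart. Near the origin $f(\cdot/s)=s^{-n}f$, and hence
$$
\Pol T_\kappa(f)=s^{n-\omega}\Pol\sum_ls^{l\ve}\,T_{l,\kappa s^2}(f).
$$
By Lemma \ref{lma:cont} we can apply Taylor's formula in $\kappa s^2$. As $s\to0$, the right-hand side then has an asymptotic expansion in the functions $\kappa^js^{n-\omega+2j}(\log s)^i$, with coefficients independent of $\kappa$. The left-hand side does not depend on $s$, so only $i=0$ and $2j=\omega-n$ can contribute. This proves 2.

Finally, \eqref{eq:scaling} gives $\sum_ls^{l\ve}T_{l,\kappa}(f)=s^\omega T_{\kappa/s^2}(f(\cdot/s))$ for every test function $f$. The principal part of the right-hand side is supported at the origin. It is therefore determined by its values on monomials, and by 2 these do not depend on $s$. Differentiating at $s=1$ gives 3.
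\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
If $\Gamma$ is disconnected or has a bridge, every divergent subgraph lies on one side. Then $R(\Gamma)^u$ is a composition as in \eqref{eq:bridge} and is finite by induction. So let $\Gamma$ be 1PI. By Lemma \ref{lma:local} there is no pole if $\omega<0$.

Let $\chi$ be a cutoff function of $\sum_{i<j}r_{ij}$, equal to one near zero. On functions of the $r_{ij}$ the value of a based term does not depend on the base, so we omit $u$. If $\omega=0$, the pole only sees the value of the test function at the origin, and we must take $c_\Gamma=-\Pol R'(\Gamma)(\chi)$.

Let $\omega=2$. The pole only sees monomials of weights zero and two. For any term, averaging over rotations gives
$$
t^u(\chi\,p_i^\mu p_j^{\mu'})=d^{-1}\delta^{\mu\mu'}\,t^u(\chi\,x_i\cdot x_j).
$$
Also $Q_{ij}=x_i\cdot x_j-p_i\cdot p_j$, and $2x_i\cdot x_j=r_{iu}+r_{ju}-r_{ij}$ up to higher weight. Hence $R(\Gamma)^u$ is finite if and only if it is finite on $\chi$ and on all $\chi r_{ij}$. On these functions the operator \eqref{eq:counterterm} takes the values $\kappa c_\Gamma$ and $-2d\,c_\Gamma^{ij}$. The unique solution is
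$$
\kappa c_\Gamma=-\Pol R'(\Gamma)(\chi),\qquad c_\Gamma^{ij}=\Pol\big(R'(\Gamma)(\chi r_{ij})/2d\big).
$$
In both cases the coefficients are independent of $\kappa$ by part 2 of Lemma \ref{lma:local}.
\end{proof}

\begin{rem}
For $\kappa=0$, the counterterm is the polynomial in the momenta entering at the vertices which has pure poles as coefficients and cancels the overall divergence. This is minimal subtraction for position-dependent couplings, as in \cite{JO90}. We have set the renormalization scale equal to one.
\end{rem}

\section{Coaction on position-dependent couplings}
\label{sect:coaction}
From now on $\kappa=1$. Let $\phi$ take values in $\R^N$ and consider the action
\begin{equation}
\label{eq:action}
S=\int\Big[\tfrac12\phi\cdot P\phi+\tfrac12\phi\cdot m(x)\phi+\tfrac16g_{ijk}(x)\phi_i\phi_j\phi_k\Big],
\end{equation}
where $m$ and $g$ are symmetric tensors depending polynomially on $x$. We write $g^I$ for the components of $g$ in an orthonormal basis. The actions of $O\in O(N)$ and of $\xi\in\mathfrak{so}(N)$ are written $O\cdot g$ and $\xi\cdot g$.

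\subsection{The vacuum Green's function}
Besides \eqref{eq:action}, we allow actions with further quadratic vertices containing at most two derivatives. The amplitude of a graph with such vertices is a sum of terms, and is defined by Lemma \ref{lma:cont}. Let $\langle\Gamma\rangle$ be this amplitude, contracted with the couplings, with a sign $-1$ for each vertex, and divided by the volume of the sphere.

\begin{defn}
The \emph{loop-weighted vacuum Green's function} of $S$ is the formal series
$$
F(S)=\ve\sum_\Gamma L(\Gamma)\,\frac{\langle\Gamma\rangle}{\Sym(\Gamma)},
$$
summed over 1PI graphs without legs. For the action \eqref{eq:action} we also write $F[g,m]$.
\end{defn}

Add to \eqref{eq:action} the counterterms of all divergent graphs, with their signs and symmetry factors. The derivatives in \eqref{eq:counterterm} act on the couplings at the vertices and on the fields at the legs. So the result has the form
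\begin{multline}
\label{eq:Sct}
S^\ct=\int\Big[\tfrac12\phi\cdot P\phi+\tfrac12\nabla^a\phi\cdot(Z-1)\nabla_a\phi+\nabla^ag^I\,\phi\cdot\Lambda_I\nabla_a\phi\\
+\tfrac12\phi\cdot\big(Z_2m+U+U_{IJ}\nabla^ag^I\nabla_ag^J\big)\phi+\tfrac16\tilde g_{ijk}\phi_i\phi_j\phi_k\Big].
\end{multline}
The coefficients are $O(N)$-equivariant power series in $g(x)$. The symmetric matrices $Z-1$ and $U$, and the linear map $Z_2-1$, are $O(g^2)$, while $\Lambda_I=O(g)$ and $\tilde g-g=O(g^3)$. All of these consist of pure poles.

\begin{prop}
\label{prop:finite}
$F(S^\ct)$ is finite.
\end{prop}
\begin{proof}
For $n=2,3$ let $X^n$ be the sum of the bare $n$-valent vertex and all 1PI graphs with $n$ legs, with their symmetry factors. On the vacuum Green's function, the coproduct formula of \cite[Section 3]{Sui09} takes the form
\begin{equation}
\label{eq:coproduct}
\sum_\Gamma\frac1{\Sym(\Gamma)}\sum_\gamma\gamma\otimes\Gamma/\gamma=\sum_{\Gamma'}\ \prod_{v\in\Gamma'}X^{\mathrm{val}(v)}\otimes\frac{\Gamma'}{\Sym(\Gamma')} .
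\end{equation}
Here $\Gamma$ and $\Gamma'$ are 1PI vacuum graphs, and $\gamma$ runs over families of disjoint proper 1PI subgraphs with at most three legs. Vertices outside $\gamma$ are recorded in the first factor as bare vertices. Indeed, giving $(\Gamma,\gamma)$ is the same as giving $\Gamma'=\Gamma/\gamma$ and a graph to insert at each vertex. This correspondence respects isomorphisms, hence symmetry factors, and $\Gamma$ is 1PI exactly when $\Gamma'$ is. No one-point function occurs, since $\Gamma'$ has no univalent vertex.

Apply the counterterms to the first factor of \eqref{eq:coproduct}, and the amplitude times $\ve L$ to the second. The right-hand side becomes $F(S^\ct)$. On the left, a graph $\Gamma$ contributes $\ve\sum_ll\,R'_l(\Gamma)^u$, evaluated on the product of its couplings and averaged over $x_u$. This is finite by part 3 of Lemma \ref{lma:local}.
\end{proof}

\subsection{Wave function renormalization}
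Let $Y$ be a coordinate function on the unit sphere. Then $\nabla^2Y=-dY$ and $|\nabla Y|^2=1-Y^2$. The averages of $Y$ and $Y^2$ are $0$ and $1/(d+1)$. We only need couplings of the form
\begin{equation}
\label{eq:local}
g(x)=g+\tau v,\qquad m(x)=m+\tau\mu,\qquad\tau=tY,
\end{equation}
where $g,v,m,\mu$ are constant tensors. We work with formal series in $g$, $m$ and $t$ whose coefficients are polynomials in $Y$.

\begin{lma}
\label{lma:redef}
Let $M(x)$ be a matrix-valued series with constant term $1$. Then $F$ is unchanged by the substitution $\phi\mapsto M\phi$ in the action.
\end{lma}
\begin{proof}
By interpolating along $1+s(M-1)$, it suffices to treat a variation $\delta\phi=T\phi$. This varies the interaction vertices and adds a new vertex $(T\phi)\cdot P\phi$. A 1PI graph with one new vertex is obtained from a 1PI graph $\Gamma$ by subdividing an edge and choosing the half on which $P$ acts.

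Give that half the exponent $d/2-1$, and give all other edges exponents with large negative real part. Since $D$ inverts $P$, integration over the new vertex contracts that half. What remains is $-\langle\Gamma\rangle$ with $T$ acting on one half-edge. The equality continues to the physical exponents by Lemma \ref{lma:cont}. Summed over half-edges, these contributions cancel the variation of the vertices of $\Gamma$, because subdivision preserves the loop number.

The only exception is a loop formed by the new vertex and one other vertex. After the contraction, the remaining edge gives $r^{-a}$ or one of its derivatives at $r=0$. This vanishes when $\operatorname{Re}a$ is large and negative, hence identically.
\end{proof}

Let $b(g)$ be the tensor $\tilde g$ with each index contracted with the symmetric matrix $Z^{-1/2}$. This is the usual bare coupling, an equivariant formal diffeomorphism. Let $\alpha$ be the $\mathfrak{so}(N)$-valued one-form
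$$
\alpha=\text{antisymmetric part of }\big((\partial_IZ^{-1/2})Z^{1/2}+Z^{-1/2}\Lambda_IZ^{-1/2}\big)\,dg^I .
$$
It is the counterterm for the $O(N)$ current. Both $b-g$ and $\alpha$ consist of pure poles. We put
$$
J(v)=b'(g)v-\alpha(v)\cdot b(g),\qquad J=1+O(g^2).
$$

\begin{prop}
\label{prop:bare}
For the couplings \eqref{eq:local} we have $F(S^\ct)=F[g_0(x),m_0(x)]$, where
\begin{align*}
g_0(x)&=O(\tau)^{-1}\cdot b(g+\tau v)=b(g)+\tau J(v)+\tfrac12\tau^2h+O(t^3),\\
m_0(x)&=z(g)m+y(g)+\tau\big(z(g)\mu+\ell(v)\big)+O(t^2).
\end{align*}
Here $O(\tau)$ is orthogonal, $h$ is quadratic and $\ell$ is linear in $v$, the linear map $z$ is $1+O(g^2)$, and $y=O(g^2)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lma:redef} with $M=Z^{-1/2}O$, where $Z$ is evaluated at $g+\tau v$ and
$$
\dot O=\alpha_{g+\tau v}(v)\,O,\qquad O(0)=1,
$$
the dot denoting $d/d\tau$. The part with two derivatives on the fields becomes $\frac12|\nabla\phi|^2$. The part with one derivative becomes
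$$
\nabla^a\tau\ \phi\cdot\big(\dot M^TZM+M^Tv^I\Lambda_IM\big)\nabla_a\phi .
$$
The antisymmetric part of this matrix is $\dot O^TO+O^T\alpha(v)O=0$. Its symmetric part gives a mass term after integration by parts. So the new action is of the form \eqref{eq:action}, with the stated cubic coupling. The expansion of the mass follows from $\nabla^2\tau=-d\tau$ and $|\nabla\tau|^2=O(t^2)$.
\end{proof}

\subsection{The $B$ function}
The beta function $\hat\beta$ in dimension $d$ is defined by $b'(g)\hat\beta=-\frac\ve2b$. The $B$ function of \cite{JO90,FGS13} includes the renormalization of the current, and is defined by
\begin{equation}
\label{eq:B}
J(B)=-\tfrac\ve2\,b(g).
\end{equation}
By equivariance, $b'(g)(\xi\cdot g)=\xi\cdot b(g)$. Hence $\hat\beta=B-\alpha(B)\cdot g$, and the two vector fields differ by a rotation of the fields.

We do not assume that either of them is finite; see \cite{HT21} for the poles that $\hat\beta$ can have. The finiteness of $B$ will be part of our theorem. Since $J^{-1}b-g$ consists of pure poles, it implies the familiar formula
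\begin{equation}
\label{eq:Bres}
B=-\tfrac\ve2g+\beta-\Sigma\cdot g,\qquad\beta=\tfrac12(g^I\partial_I-1)\Res b,\qquad\Sigma=\tfrac12g^I\Res\alpha_I .
\end{equation}
Here $\beta$ is the beta function of minimal subtraction, and $\Sigma$ is the matrix usually called $S$.

\section{The gradient formula}
\label{sect:gradient}
We first derive a gradient formula in the bare couplings, and then show that it is finite in the renormalized ones.

\subsection{The Ward identity}
For constant $c=(g_0,m_0)$ put $W(c)=F[c]$, and let $H$ be the Hessian of $W$. Define a symmetric bilinear form $K$, depending on $c$, by
$$
F[c+tY\zeta]=W(c)+\frac{t^2}{2(d+1)}K(\zeta,\zeta)+O(t^3).
$$
By rotation invariance, the first variation of $F$ at $c$ is $\partial W$ applied to the average of the variation. Let $w$ be the operator that multiplies $g_0$ by $\ve/2$ and $m_0$ by $2$.

\begin{lma}
\label{lma:ward}
$K(wc,\zeta)=\partial W\big((d-w)\zeta\big)$.
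\end{lma}
\begin{proof}
The vector field $\nabla Y$ has divergence $-dY$. Acting on all points, it sends $r_{ij}$ to $-(Y_i+Y_j)r_{ij}$. Integration by parts gives, for a term $t$ whose blocks are single points,
\begin{equation}
\label{eq:ibp}
t\Big(\sum_i\big(\nabla Y\cdot\nabla_i-w_iY_i\big)f\Big)=0,\qquad w_i=d-\sum_{e\ni i}a_e .
\end{equation}
For the physical exponents, $w_i=\ve/2$ at a cubic vertex and $w_i=2$ at a mass vertex. So $F$ is invariant, graph by graph, under the variation $\nabla Y\cdot\nabla-wY$ of the couplings. At $c+tY\zeta$ this variation is $-Ywc+t(1-Y^2-Y^2w)\zeta$. The coefficient of $t$ in the variation of $F$ is therefore
$$
\frac1{d+1}\Big(-K(wc,\zeta)+\partial W\big((d-w)\zeta\big)\Big),
$$
and it vanishes.
\end{proof}

The values of $H$ and $K$ at $c=0$ come from the two vacuum graphs with two vertices. The kernel $r^{-a}$ acts on the functions $1$ and $Y$ with the eigenvalues
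$$
\lambda_0(a)=2^{d-2a}\pi^{d/2}\frac{\Gamma(d/2-a)}{\Gamma(d-a)},\qquad\lambda_1(a)=\frac a{d-a}\lambda_0(a),
$$
as a beta integral shows. The loop with two masses has $a_2=d-2$, $L=1$ and $\Sym=4$. The theta graph has $a_3=d-\ve/2$, $L=2$ and $\Sym=12$. So at $c=0$ both forms are block diagonal, with the following scalar blocks and limits as $\ve\to0$:
\begin{equation}
\label{eq:blocks}
\begin{aligned}
H_{mm}&=\tfrac\ve2C^2\lambda_0(a_2)\to-\tfrac{\pi^3}4C^2,&\qquad K_{mm}&=\tfrac\ve2C^2\lambda_1(a_2)\to-\tfrac{\pi^3}2C^2,\\
H_{gg}&=\tfrac\ve3C^3\lambda_0(a_3)\to0,&K_{gg}&=\tfrac\ve3C^3\lambda_1(a_3)\to-\tfrac{\pi^3}{192}C^3 .
\end{aligned}
\end{equation}
In particular $H_{mm}$, $K_{mm}$ and $\eta:=K_{gg}-H_{gg}$ are finite and nonzero at $\ve=0$.

\begin{rem}
It is essential that both mass blocks are nonzero at $\ve=0$, since we are about to eliminate the mass by inverting them. The same step would fail for a source of $\phi$. Its two-point function is a single propagator, which has no pole to compensate the factor $\ve$.
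\end{rem}

\subsection{Elimination of the mass}
The series $W$ has no linear term. By \eqref{eq:blocks} and the formal implicit function theorem, the equation $\partial W/\partial m_0=0$ has a unique solution $m_0=m_*(g_0)$ without constant term. Put $W_*(g_0)=W(g_0,m_*(g_0))$ and let $H_*$ be its Hessian. At the point $(g_0,m_*(g_0))$, let $K_*$ be the Schur complement of the mass block of $K$. Thus $K_*(a,a)$ is the critical value of $K((a,\mu),(a,\mu))$ as a function of $\mu$. Finally, let $E$ be the vector field $\frac\ve2g_0$.

\begin{prop}
\label{prop:baregrad}
With $A_0=d\,W_*-E(W_*)$ we have $(K_*-H_*)(E,\cdot)=\partial A_0$.
\end{prop}
\begin{proof}
At $c=(g_0,m_*(g_0))$ the differential $\partial W$ has no mass component, and its other component is $\partial W_*$. By Lemma \ref{lma:ward}, the vector $wc$ is then $K$-orthogonal to all mass directions. Its cubic component is $E$. Hence $K_*(E,a)=K(wc,(a,0))=(d-\frac\ve2)\partial W_*(a)$. On the other hand, $H_*(E,\cdot)=\partial(E(W_*))-\frac\ve2\partial W_*$. Subtracting gives the claim.
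\end{proof}

\begin{prop}
\label{prop:metric}
The function $\hat W=W_*\circ b$ and the symmetric tensor $\hat G(v,v')=(K_*-H_*)(Jv,Jv')$ are finite power series in $g$. Moreover, $\hat W=\frac12H_{gg}\,g^Ig^I+O(g^4)$ and $\hat G_{IJ}=\eta\,\delta_{IJ}+O(g^2)$.
\end{prop}
\begin{proof}
Propositions \ref{prop:finite} and \ref{prop:bare}, at $t=0$, show that $W(b(g),z(g)m+y(g))$ is a finite series in $g$ and $m$. Its Hessian in $m$ at the origin is $H_{mm}$, whose inverse is finite. So its critical point $m=m(g)$ is finite, and so is its critical value. Since $z$ is invertible, the critical point corresponds to $m_0=m_*(b(g))$, and the critical value is $\hat W$.

Now set $m=m(g)$ and consider the coefficient of $t^2$ in $F(S^\ct)$. The terms of order $t^2$ in $m_0(x)$ do not contribute, because $\partial W/\partial m_0=0$. Hence the quadratic form
\begin{equation}
\label{eq:Psi}
\Psi(v,\mu)=K(\zeta,\zeta)+\partial W_*(h),\qquad\zeta=\big(Jv,\;z\mu+\ell(v)\big),
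\end{equation}
is finite. Its block in $\mu$ has constant term $K_{mm}$, so this block has a finite inverse. The critical value of $\Psi$ in $\mu$ is therefore finite. It equals
$$
K_*(Jv,Jv)+\partial W_*(h).
$$
On the other hand, $W_*$ is $O(N)$-invariant, so $\hat W(g+\tau v)=W_*\big(O(\tau)^{-1}\cdot b(g+\tau v)\big)$. The second derivative at $\tau=0$ of this finite series is
$$
H_*(Jv,Jv)+\partial W_*(h).
$$
The difference of the last two expressions is $\hat G(v,v)$, which is thus finite. The leading terms follow from \eqref{eq:blocks} and invariance under $g\mapsto-g$.
\end{proof}

\subsection{The main theorem}

\begin{thm}
\label{thm:main}
For $N$ scalar fields with a general cubic interaction in $d=6-\ve$ dimensions, the function $B$ of minimal subtraction is finite and is given by \eqref{eq:Bres}. The series
$$
A=-\eta^{-1}\big(d\,\hat W+B^I\partial_I\hat W\big),\qquad G=\eta^{-1}\hat G
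$$
have coefficients that are holomorphic at $\ve=0$ and real for real $\ve$. The function $A$ is $O(N)$-invariant, the tensor $G$ is symmetric and $O(N)$-covariant, and to all orders
$$
\partial_IA=G_{IJ}B^J,\qquad G_{IJ}=\delta_{IJ}+O(g^2).
$$
In particular, at $\ve=0$ the six-dimensional flow $\beta-\Sigma\cdot g$ is a gradient flow with a symmetric, positive definite metric.
\end{thm}
\begin{proof}
An invariant function of $g_0$ has the same derivative along $Jv$ as along $b'(g)v$. By \eqref{eq:B} we have $JB=-E$. Applied to $W_*$, this gives $E(W_*)\circ b=-B^I\partial_I\hat W$, so that $A_0\circ b=d\,\hat W+B^I\partial_I\hat W$. Applied to $A_0$, together with Proposition \ref{prop:baregrad}, it gives
$$
\hat G(B,v)=-(K_*-H_*)(E,Jv)=-\partial(A_0\circ b)(v).
$$
This is the gradient formula. We rewrite it as
\begin{equation}
\label{eq:recursion}
\hat G_{IJ}B^J+\partial_I\big(B^J\partial_J\hat W\big)=-d\,\partial_I\hat W .
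\end{equation}

It remains to show that $B$ is finite. Let $B_n$ be its part of degree $n$ in $g$, and suppose that the parts of lower degree are finite. By Proposition \ref{prop:metric}, the part of degree $n$ of \eqref{eq:recursion} says that
$$
\eta\,B_n^I+H_{gg}\,\partial_I\big(g^JB_n^J\big)
$$
is finite. By \eqref{eq:blocks}, this linear map of $B_n$ is a nonzero multiple of the identity at $\ve=0$. Its inverse is therefore finite, and so is $B_n$.

The finiteness of $A$ and $G$ now follows from Proposition \ref{prop:metric}. Reality and covariance hold at each step of the construction.
\end{proof}

\begin{rem}
The number $N$ plays no role in the construction, which only uses sums, products, inverses and substitutions of tensor contractions. So $A$ and $G$ are sums over graphs with coefficients independent of $N$.
\end{rem}

The theorem gives $B^I\partial_IA=G(B,B)$, so $A$ is monotone along the flow in the perturbative sense. The symmetry of $G$ has the following further consequence.

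\begin{corl}
Let $g_*$ be a zero of $B$, given by formal series in $\ve^{1/2}$ without constant term, whose coefficients are all real or all purely imaginary. Then the stability matrix $\partial_IB^J(g_*)$ is diagonalizable, and its eigenvalues are real to all orders in $\ve$.
\end{corl}
\begin{proof}
The series $G_{IJ}$ and $\partial_IB^J$ are even in $g$, so they are real at $g_*$ in both cases. Differentiating the gradient formula gives $\partial_I\partial_JA=G_{JK}\partial_IB^K$ at $g_*$. Hence the stability matrix is self-adjoint for $G(g_*)=\delta+O(\ve)$. This form is positive definite over the real closed field of real Puiseux series in $\ve$, and the spectral theorem holds over that field.
\end{proof}

\section{Example: the tetrahedron}
\label{sect:ex}
With $c=(4\pi)^{-3}$, the one-loop beta function is
$$
\beta_{ijk}=-c\,g_{ilm}g_{jmn}g_{knl}+\tfrac c{12}\big(g_{ijl}g_{lmn}g_{kmn}+\text{two permutations}\big)+O(g^5),
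$$
and $b=g+\beta/\ve+O(g^5)$. We follow the contraction $T=g_{ijk}g_{ilm}g_{jmn}g_{knl}$ through the construction. The mass and the form $\alpha$ do not contribute to it.

Let $\theta=C^3\lambda_0(a_3)$ be the amplitude of the theta graph, which is finite. Let $I$ and $I'$ be the amplitudes of the tetrahedron on the test functions $1$ and $x_1\cdot x_2$. The tetrahedron has $L=3$ and $\Sym=24$. Identity \eqref{eq:ibp} with $f=Y_1$ gives
$$
I'=\frac{2d-\ve}{3\ve}\,I .
$$
Up to finite terms, the coefficient of $T$ in the form \eqref{eq:Psi}, at $v=g$ and $\mu=0$, is $\frac{3\ve}2I'-2c\,C^3\lambda_1(a_3)$. Since it is finite, we find $I=4c\theta/\ve+O(1)$. This agrees with one pole $c/\ve$ for each of the four triangles.

The coefficient of $T$ in $\hat W$ is $\ve I/8-c\theta/3$, which equals $c\theta/6$ at $\ve=0$. There $\eta=4\theta$, so $A$ contains the term $-\frac c4T$. Its gradient is the first term of $\beta$, as it should be.

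\section{Outlook}
The metric of Theorem \ref{thm:main} depends on $\ve$, and we have not determined whether this dependence can be removed while keeping the metric symmetric. Nor have we compared the value of $A$ at a fixed point with the free energy of the full theory on the sphere. Such a comparison would have to bring back the one-particle reducible graphs and the source of the field.

It is natural to try the same 1PI functional for cubic theories with higher-derivative kinetic terms, whose critical dimensions are multiples of six. There the two-leg counterterms have more than two derivatives, and more sources have to be eliminated. The analogue of \eqref{eq:blocks} would then have to be checked for each of them.

\end{document}
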